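\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\wf}{\mathfrak{w}}
\newcommand{\Nf}{\mathfrak{N}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\rrt}{\mathsf{RRT}}
\newcommand{\ts}{\mathsf{TS}}
\newcommand{\fs}{\mathsf{FS}}
\newcommand{\qvdash}{\mathrel{{?}{\vdash}}}
\newcommand{\nqvdash}{\mathrel{{?}{\nvdash}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
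\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{The weakness of free sets, thin sets and rainbows under iterated jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The free set, thin set and rainbow Ramsey theorems are weakenings of Ramsey's theorem for $n$-tuples. We prove that each of their computable instances has a low${}_n$ solution. This bound is optimal, and it follows that the three hierarchies are strict in reverse mathematics. This answers two questions stated by Monin and Patey. We also extend their strong cone avoidance theorems from the pigeonhole principle to colorings of $n$-tuples, for $\Delta^0_m$, arithmetical and hyperarithmetical reductions. In the last case, the number of colors that a solution must be allowed to use is exactly $2^{n-1}$. The main tool is a derivation which turns the control of one jump of a solution into a new problem of the same kind.
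\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the iterated jumps of solutions to Ramsey-type problems. Given $f : [\omega]^n \to \omega$, an infinite set $H$ is \emph{free} if $f(u) \notin H \setminus u$ for every $u \in [H]^n$. It is \emph{thin} if $f[H]^n \neq \omega$, and it is a \emph{rainbow} if $f$ is injective on $[H]^n$. The problems $\fs^n$ and $\ts^n$ ask for a free set and a thin set, respectively. The problem $\rrt^n_k$ asks for a rainbow when each color is used at most $k$ times. The problem $\rt^n_{<\infty,\ell}$ asks for an infinite set $H$ with $|f[H]^n| \leq \ell$ when $f$ has finite range.

Monin and Patey~\cite{MP} showed how to control all the iterated jumps of solutions to the pigeonhole principle. Their cone avoidance theorems fail for homogeneous sets of colorings of pairs, which can be forced to be arbitrarily sparse. This leaves the following question.

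\begin{question}
Can one control the iterated jumps of solutions to the four problems above, for every $n$?
\end{question}

We give a positive answer, by proving an analogue for $n$-tuples of each of the four main theorems of~\cite{MP}. In the next three statements, $n \geq 1$ and $\Psf$ is any of $\fs^n$, $\ts^n$, $\rrt^n_k$, or $\rt^n_{<\infty,\ell}$ with $\ell$ large enough. The bound on $\ell$ depends on $n$ and $m$ in Theorems~\ref{main1} and~\ref{main3}, and on $n$ alone in Theorem~\ref{main2}.

\begin{theorem}[Main theorem 1]\label{main1}
Suppose $m \geq 0$ and $B \not\leq_T \emptyset^{(m)}$. Every instance of $\Psf$ has a solution $H$ such that $B \not\leq_T H^{(m)}$.
\end{theorem}

\begin{theorem}[Main theorem 2]\label{main2}
Suppose $B$ is not arithmetical. Every instance of $\Psf$ has a solution in which $B$ is not arithmetical.
\end{theorem}

The instances in these two theorems are arbitrary. Our central result is about effective instances.

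\begin{theorem}[Main theorem 3]\label{main3}
Suppose $m \geq 0$. Every $\emptyset^{(m)}$-computable instance of $\Psf$ has a low${}_{n+m}$ solution. In particular, every computable instance has a low${}_n$ solution.
\end{theorem}

For hyperarithmetical reductions we obtain the exact number of colors. The theorem of Monin and Patey is the case $n = \ell = 1$.

\begin{theorem}[Main theorem 4]\label{main4}
Suppose $B$ is not hyperarithmetical. Every instance of $\fs^n$, $\ts^n$, $\rrt^n_k$, or $\rt^n_{<\infty,\ell}$ with $\ell \geq 2^{n-1}$, has a solution $H$ such that $B$ is not hyperarithmetical in $H$ and $\omega_1^H = \omega_1^{ck}$. For $\ell < 2^{n-1}$ this fails when $B$ is Kleene's $\Ocal$.
\end{theorem}

\subsection{Strong cone avoidance}

A problem admits \emph{strong cone avoidance} for a reduction $\leq_r$ if, whenever $B \not\leq_r Z$, each of its instances has a solution $H$ with $B \not\leq_r H \oplus Z$. We prove all our theorems relative to an oracle $Z$, so Theorems~\ref{main1}, \ref{main2} and~\ref{main4} give strong cone avoidance in this sense.

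For the Turing reduction, which is the case $m = 0$ of Theorem~\ref{main1}, this property is due to Dzhafarov and Jockusch~\cite{DJ} for the pigeonhole principle and to Wang~\cite{WangWeak} for $n$-tuples. Cholak and Patey~\cite{CP} showed that the least suitable $\ell$ is then the $n$th Catalan number. For higher jumps, it was proved for the pigeonhole principle in~\cite{MPpigeons,MP}. Levy Patey and Mimouni~\cite{LM} later treated the Erd\H{o}s--Moser theorem under arithmetical reductions.

We do not determine the least $\ell$ in Theorems~\ref{main1}, \ref{main2} and~\ref{main3}, and our bounds are not sharp: when $n = 1$, a single color is enough by~\cite{MP}. However, already for pairs, Theorem~\ref{main1} requires at least $m+2$ colors (Proposition~\ref{prop:lower}). So the dependence on $m$ cannot be removed.

\subsection{Lowness and hierarchies}

For every $n \geq 2$, there are computable instances of $\fs^n$ and $\ts^n$ (Cholak, Giusto, Hirst and Jockusch~\cite{CGHJ}) and of $\rrt^n_2$ (Csima and Mileti~\cite{CM}) with no $\Sigma^0_n$ solution. Since low${}_{n-1}$ sets are $\Delta^0_n$, the low${}_n$ bound of Theorem~\ref{main3} is optimal for these problems.

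The existence of low${}_n$ solutions was known for $n = 2$ by Cholak, Jockusch and Slaman~\cite{CJS}, and for the rainbow Ramsey theorem for triples by Wang~\cite{WangCoh}. The general case is Question~1.8 of~\cite{MP}. Its motivation is Question~1.7 of the same paper, which asks whether the three hierarchies are strict. Le Hou\'erou, Levy Patey and Mimouni~\cite{LPM} proved the strictness of the hierarchy of definable pigeonhole principles, and recorded the free set and rainbow hierarchies as open. Theorem~\ref{main3} settles both questions.

\begin{corollary}\label{cor:strict}
For every $n \geq 1$, there is an $\omega$-model of $\rca + \fs^n + \ts^n + \forall k\, \rrt^n_k$ in which $\fs^{n+1}$, $\ts^{n+1}$ and $\rrt^{n+1}_2$ all fail. Hence the free set, thin set and rainbow Ramsey hierarchies are strictly increasing over $\rca$.
\end{corollary}

Two ingredients of the proof are borrowed. The first is to force a $\Pi^0_1$ statement by replacing a non-effective coloring with a simple one from the same $\Pi^0_1$ class. This goes back to~\cite{SS,CJS,DJ}, and to~\cite{WangWeak} for tuples. The second is to use one Scott set for each jump, with cohesive choices on each of them coded in the next, as in~\cite{MP}. The new ingredient is a class of problems, called systems, which is closed under jump control. From a system we derive another one, whose solutions compute jumps of solutions to the first. Each derivation lowers a certain weight by one, and after $n-1$ derivations a solution can be found by a plain search.

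\subsection{Definitions and notation}

Strings are elements of $\omega^{<\omega}$. We write $\epsilon$ for the empty string, $\preceq$ for the prefix relation and $\sigma\tau$ for concatenation. Increasing strings are identified with finite sets. A tree is a possibly empty set of strings closed under prefixes, and its paths are infinite.

For a set $J \subseteq \omega$ and a tuple $\vec x$ of integers, let $J^{[\vec x]} = \{y : \langle \vec x, y\rangle \in J\}$, with $J^{[\vec x]} = J$ if $\vec x$ is empty. We often define a set by giving these columns.

A \emph{Scott set} is a Turing ideal $\Mcal$ which meets every non-empty $\Pi^0_1(\Mcal)$ class, that is, every non-empty $\Pi^0_1$ class with parameters in $\Mcal$. A set $M$ \emph{codes} $\Mcal$ if $\Mcal = \{M^{[x]} : x \in \omega\}$, and $x$ is then an \emph{index} of $M^{[x]}$. The jump $M'$ decides equality between $M$-computable sets. It can therefore find an index of a member of $\Mcal$ from any procedure computing that member from $M$.

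Let $\wf$ be an ultrafilter on a set $\Omega$. A property holds for \emph{almost all} $w$ if it holds on a member of $\wf$. Given sets $Y_w \subseteq \omega$, we let $\lim_{w \to \wf} Y_w$ be the set of those $y$ which lie in $Y_w$ for almost all $w$. We shall repeatedly use the following fact:
\begin{equation}\label{eq:clopen}
\text{a clopen class containing } \lim_{w \to \wf} Y_w \text{ contains } Y_w \text{ for almost all } w.
\end{equation}

\section{Preliminary tools}

We first reduce the four problems to a single one. We then build the ultrafilters used throughout the paper, and introduce frames and systems. From now on, $n \geq 1$ and $\vec f = f_1, \dots, f_q$ is a list of functions from $[\omega]^n$ to $\omega$.

\subsection{Free sets with forbidden colors}

\begin{definition}
Let $C \subseteq \omega$ be finite. A set $H$ is \emph{$(\vec f, C)$-free} if $f_i(u) \notin C \cup (H \setminus u)$ for all $i$ and all $u \in [H]^n$. A property of sets is \emph{attainable for $\vec f$ with $\ell$ colors} if there is a set $R$ of size at most $\ell$ such that, for every finite $C$ disjoint from $R$, some infinite $(\vec f, C)$-free set has the property.
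\end{definition}

The second item below is the argument of Wang~\cite[Theorem 4.2]{WangWeak}, who stated it for $k = 2$.

\begin{lemma}\label{lem:reduction}\leavevmode
\begin{enumerate}
\item Suppose a property is attainable for $f$ with $\ell$ colors. Then it holds of some infinite free set and of some infinite thin set for $f$. If $f$ has finite range, it holds of some infinite $H$ with $|f[H]^n| \leq \ell$.
\item Every instance $g$ of $\rrt^n_k$ computes a list $\vec f$ such that every infinite $(\vec f, \emptyset)$-free set is a rainbow for $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take respectively $C = \emptyset$, $C = \{c\}$ for some $c \notin R$, and $C = \operatorname{ran}(f) \setminus R$.

(2) Order $[\omega]^n$ by codes. For $1 \leq i \leq k$, let $f_i(u) = \min(v \setminus u)$, where $v$ is the $i$th set before $u$ with $g(v) = g(u)$. If there is no such set, let $f_i(u) = \min u$. If $v$ comes before $u$ in $[H]^n$ and $g(v) = g(u)$, then $f_i(u) \in H \setminus u$ for some $i$.
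\end{proof}

\subsection{Towers and ultrafilters}

For every $X$, there is a non-empty $\Pi^0_1(X)$ class whose members code Scott sets containing $X$ (see~\cite[Section 2.5]{MP}). So every set of PA degree over $X$ computes such a code. By the low basis theorem~\cite{JS}, there is also such a code $M$ with $M' \leq_T X'$.

\begin{definition}
A \emph{tower} is a sequence of Scott sets $\Mcal_0, \Mcal_1, \dots$ with codes $M_0, M_1, \dots$ such that $M_j' \in \Mcal_{j+1}$ for every $j$.
\end{definition}

\begin{lemma}\label{lem:p}
For every tower, there is a non-principal ultrafilter $\pf$ on $\omega$ such that $\{x : M_j^{[x]} \in \pf\} \in \Mcal_{j+1}$ for every $j$.
\end{lemma}
\begin{proof}
Starting with the cofinite filter $\pf_{-1}$, we build an increasing sequence of ultrafilters $\pf_j$ of the Boolean algebras $\Mcal_j$, with index sets in $\Mcal_{j+1}$. The set $M_j'$ enumerates the $M_j$-indices of the members of $\pf_{j-1}$. It also decides whether a finite Boolean combination of members of $\Mcal_j$ is empty. Hence the index sets of the ultrafilters of $\Mcal_j$ extending $\pf_{j-1}$ form a non-empty $\Pi^0_1(M_j')$ class. Choose a member of this class in $\Mcal_{j+1}$. Finally, let $\pf$ extend $\bigcup_j \pf_j$.
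\end{proof}

We also need a coherent way of replacing arbitrary sets by members of a Scott set $\Mcal$ with code $M$. Let $\Omega$ be the set of all maps $w : 2^\omega \to \omega$. We write $I^w = M^{[w(I)]}$, and extend this notation coordinatewise to finite tuples.

\begin{definition}
An ultrafilter $\wf$ on $\Omega$ is \emph{faithful to $M$} if, whenever a finite tuple $\vec I$ belongs to a $\Pi^0_1(\Mcal)$ class $\Ccal$, we have $\vec I^{\,w} \in \Ccal$ for almost all $w$.
\end{definition}

\begin{lemma}\label{lem:w}
For every tower and every $i$, there is an ultrafilter $\wf_i$ faithful to $M_i$ with the following property. For every $j > i$, the relation
\[
\langle w(I_1), \dots, w(I_a) \rangle \in A \text{ for $\wf_i$-almost all } w,
\]
seen as a set of tuples of $M_j$-indices of $I_1, \dots, I_a, A \in \Mcal_j$, belongs to $\Mcal_{j+1}$.
\end{lemma}
\begin{proof}
Let $\Gcal$ be the family of all sets $[\vec I; \Ccal] = \{w : \vec I^{\,w} \in \Ccal\}$, where $\Ccal$ is a $\Pi^0_1(\Mcal_i)$ class containing $\vec I$. By changing $\Ccal$, we can add coordinates to $\vec I$ or merge repeated ones without changing $[\vec I;\Ccal]$. The family $\Gcal$ is closed under finite intersections, and its members are non-empty because $\Mcal_i$ is a Scott set.

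For $j > i$, let $\Gcal_j$ consist of the sets $[\vec I;\Ccal] \in \Gcal$ with $\vec I$ in $\Mcal_j$. Let $\Bcal_j$ be the Boolean algebra of all sets $\{w : \langle w(I_1), \dots, w(I_a)\rangle \in A\}$ with $\vec I, A$ in $\Mcal_j$. Since $M_i' \in \Mcal_j$, we have $\Gcal_j \subseteq \Bcal_j$.

We claim that if $S \in \Bcal_j$ meets every member of $\Gcal_j$, then it meets every member of $\Gcal$. Write the given member as $[\vec I, \vec J; \Ccal]$, where all coordinates are distinct and $\vec I$ lists the members of $\Mcal_j$ on which $S$ depends. By compactness, the projection $\Ccal_0$ of $\Ccal$ to the coordinates of $\vec I$ is a $\Pi^0_1(\Mcal_i)$ class, and it contains $\vec I$. Pick $w \in S \cap [\vec I; \Ccal_0]$. The fiber of $\Ccal$ over $\vec I^{\,w}$ is a non-empty $\Pi^0_1(\Mcal_i)$ class, so it has a member in $\Mcal_i$. Redefining $w$ on $\vec J$ accordingly proves the claim.

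We now build an increasing sequence of ultrafilters $\mathfrak u_j \supseteq \Gcal_j$ of $\Bcal_j$, for $j > i$, with index sets in $\Mcal_{j+1}$. Put $\mathfrak u_i = \{\Omega\}$. By the claim, $\mathfrak u_{j-1} \cup \Gcal_j$ has the finite intersection property. The set $M_j'$ enumerates indices for this family, since it decides whether $\vec I \in \Ccal$ for $\vec I$ in $\Mcal_j$. It also decides whether a finite Boolean combination of members of $\Bcal_j$ is non-empty, because this is a $\Sigma^0_1(M_j)$ question once equal coordinates have been identified. So the index sets of the possible $\mathfrak u_j$ form a non-empty $\Pi^0_1(M_j')$ class, and we choose one in $\Mcal_{j+1}$.

By the claim again, $\Gcal \cup \bigcup_j \mathfrak u_j$ has the finite intersection property. Let $\wf_i$ extend it.
\end{proof}

\subsection{Frames and systems}

\begin{definition}
A \emph{frame} $\Acal$ consists of the following data.
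\begin{itemize}
\item[(a)] A finite set of \emph{sorts}, each sort $s$ having a \emph{weight} $|s| \in \omega$. A sort is \emph{hidden} if its weight is positive. A \emph{constraint} is a pair $(s, I)$, where $s$ is a sort and $I \subseteq \omega$.
\item[(b)] A finite list of \emph{operations}. An operation is a total map $t : (2^\omega)^a \to 2^\omega$ with $a \geq 1$, together with input sorts $s_1, \dots, s_a$ and an output sort $s$ such that $|s| > |s_1| + \dots + |s_a|$.
\item[(c)] A finite list of \emph{initial} constraints.
\end{itemize}
A set of constraints is \emph{closed} if it contains the initial constraints and is closed under the operations, applied to constraints of the right sorts.
\end{definition}

The \emph{shape} of a frame consists of its sorts and weights, together with the sorts attached to its operations and initial constraints. Operations increase the weight. So the least closed set is finite, and its size is bounded in terms of the shape.

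\begin{definition}
A \emph{system} over $\Acal$ consists of a tree $T$ and a relation ``$(s,I)$ \emph{accepts} $\sigma$'' between constraints and strings, subject to two requirements. Here $T_F$ denotes the set of strings in $T$ accepted by every constraint in $F$.
\begin{itemize}
\item[(a)] The class $\{I : (s,I) \text{ accepts } \sigma\}$ is clopen, and a finite description of it is computable from $s$ and $\sigma$.
\item[(b)] If $F$ is finite and closed, every string in $T_F$ has a proper extension in $T_F$.
\end{itemize}
We say that $F$ \emph{blocks} a set of strings $W$ \emph{above} $\sigma$ if no $\tau \succeq \sigma$ in $T_F$ belongs to $W$.
\end{definition}

\subsection{The free set system}\label{sec:base}

Fix a non-principal ultrafilter $\pf$ on $\omega$. The frame $\Acal_0$ has sorts $0, \dots, n$, and sort $e$ has weight $e$. A constraint $(e, I)$ stands for the function
\[
g_I : [\omega]^{n-e} \to \omega \cup \{\infty\}, \qquad g_I(u) = \min I^{[u]},
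\]
where $\min \emptyset = \infty$. The initial constraints are the graphs of $f_1, \dots, f_q$, with sort $0$. For each $e < n$ there is one operation from sort $e$ to sort $e+1$, always written $D$, which is given by
\[
D(I)^{[u]} = \{c \in \omega : g_I(u \cup \{z\}) = c \text{ for $\pf$-almost all } z\}.
\]
Each of these columns has at most one element.

Now let $C$ be a finite set. Let $T$ be the tree of increasing strings, and let $(e,I)$ accept $\sigma$ if
\[
g_I(u) \notin C \cup (\sigma \setminus u) \quad \text{for every } u \in [\sigma]^{n-e}.
\]
This is a clopen condition on $I$, and it passes to subsets of $\sigma$. The next lemma shows that we have a system over $\Acal_0$, which we call the \emph{free set system} for $C$. Note that the frame does not depend on $C$. For a set $F$ of constraints, let $R(F) = \{g_I(\emptyset) : (n,I) \in F\} \cap \omega$.

\begin{lemma}\label{lem:base}
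Let $F$ be a finite set of constraints.
\begin{enumerate}
\item We have $\epsilon \in T_F$ if and only if $C \cap R(F) = \emptyset$.
\item If $F$ is closed under $D$ and $\sigma \in T_F$, then $\sigma z \in T_F$ for $\pf$-almost all $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) is immediate. For (2), let $(e,I) \in F$. If $u \in [\sigma]^{n-e}$, then $g_I(u) \notin C \cup (\sigma \setminus u)$, and $g_I(u) \neq z$ for all large $z$. The remaining tuples of $\sigma z$ have the form $u \cup \{z\}$, with $e < n$ and $u \in [\sigma]^{n-e-1}$. Since $D(I)$ accepts $\sigma$, no element of the finite set $C \cup (\sigma \setminus u)$ belongs to $D(I)^{[u]}$. Hence $g_I(u \cup \{z\}) \notin C \cup (\sigma \setminus u)$ for almost all $z$. There are only finitely many $I$ and $u$ to consider.
\end{proof}

\section{Forcing over a system}\label{sec:forcing}

In this section we fix a frame $\Acal$, a Scott set $\Mcal$ with code $M$, and an ultrafilter $\wf$ faithful to~$M$.

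To force a $\Pi^0_1$ statement, we shall adopt finitely many new constraints from $\Mcal$. The construction can continue only if it also respects everything that the operations produce from them, and these sets need not lie in $\Mcal$. We therefore regard them as functions of the indices of the adopted constraints. Finitely many such functions suffice for the whole construction. They are constraints of a new frame.

\subsection{The derived frame}

A \emph{type} is a tuple $(s; r_1, \dots, r_a)$ of sorts of $\Acal$, where $a \geq 0$ and each $r_i$ is hidden. Its \emph{defect} is $|s| - \sum_i |r_i|$. A set $J$ of this type is read as a family which assigns the constraint $(s, J^{[x_1, \dots, x_a]})$ to indices $x_1, \dots, x_a$ of constraints of sorts $r_1, \dots, r_a$. We single out finitely many \emph{fixed families}, all of defect $0$:
\begin{itemize}
\item the set $M$ with type $(r; r)$, for each hidden sort $r$;
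\item the set $I$ with type $(s;\,)$, for each initial constraint $(s, I)$ of weight $0$.
\end{itemize}

\begin{definition}
The sorts of the \emph{derived frame} $\partial\Acal$ are the types of positive defect. The weight of such a sort is its defect minus one. The initial constraints and the operations are as follows.
\begin{itemize}
\item[(D1)] If $(s, I)$ is initial in $\Acal$ and $s$ is hidden, then $((s;\,), I)$ is initial in $\partial\Acal$.
\item[(D2)] Let $t$ be an operation of $\Acal$ from $s_1, \dots, s_a$ to $s$. Given families $J_i$ of types $(s_i; \vec r_i)$, define $K$ of type $(s; \vec r_1, \dots, \vec r_a)$ by
\[
K^{[\vec x_1, \dots, \vec x_a]} = t\bigl(J_1^{[\vec x_1]}, \dots, J_a^{[\vec x_a]}\bigr).
\]
Consider every way of filling some of the $a$ places with fixed families and assigning sorts of $\partial\Acal$ to the others. If some place is left unfilled, this formula defines an operation of $\partial\Acal$ in the unfilled places. Otherwise $K$ is an initial constraint of $\partial\Acal$.
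\item[(D3)] Let $(s; r_1, \dots, r_a)$ be a sort of $\partial\Acal$, let $Q \subseteq \{1, \dots, a\}$ be non-empty, and let $(r_i; \vec r_i)$ be a sort of $\partial\Acal$ for each $i \in Q$. For $i \notin Q$, put $\vec r_i = r_i$. There is an operation sending $J$ and $(J_i)_{i \in Q}$, of these sorts, to the family $K$ of type $(s; \vec r_1, \dots, \vec r_a)$ given by
\[
K^{[\vec x_1, \dots, \vec x_a]} = \lim_{w \to \wf} J^{[y_1, \dots, y_a]}, \qquad
y_i = \begin{cases} w\bigl(J_i^{[\vec x_i]}\bigr) & \text{if } i \in Q,\\ \text{the single entry of } \vec x_i & \text{if } i \notin Q. \end{cases}
\]
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:weights}
$\partial\Acal$ is a frame, and its shape depends only on the shape of $\Acal$. If the weights of $\Acal$ are at most $h \geq 1$, then those of $\partial\Acal$ are at most $h-1$, and every sort of weight $h-1$ has the form $(s;\,)$ with $|s| = h$.
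\end{lemma}
\begin{proof}
There are finitely many types of positive defect, since hidden sorts have positive weight. In (D2), the defect of $K$ is strictly greater than the sum of the defects of the $J_i$. In (D3), the defect of $K$ equals the sum of the defects of the inputs, and there are at least two inputs. So $K$ always has positive defect, and the output weight of each operation exceeds the sum of its input weights. The other assertions follow from the definition.
\end{proof}

\subsection{The forcing conditions}

Until the end of Section~\ref{sec:core}, we also fix a system over $\Acal$ with tree $T$. We assume that $T$ and the initial constraints of weight $0$ belong to $\Mcal$.

Let $E$ be a finite set of pairs $(r, x)$, where $r$ is a hidden sort of $\Acal$ and $x \in \omega$. We write $\widehat E$ for the set consisting of the constraints $(r, M^{[x]})$ with $(r,x) \in E$, together with the initial constraints of weight $0$. Given a set $\Fcal$ of constraints of $\partial\Acal$, we let
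\[
\Fcal(E) = \bigl\{ (s, J^{[x_1, \dots, x_a]}) : ((s; r_1, \dots, r_a), J) \in \Fcal \text{ and } (r_i, x_i) \in E \text{ for all } i \bigr\}.
\]

\begin{definition}
A \emph{condition} is a pair $(\sigma, E)$ with $\sigma \in T_{\widehat E}$. It is \emph{valid for} $\Fcal$ if moreover $\sigma \in T_{\Fcal(E)}$. A condition $(\tau, E_1)$ \emph{properly extends} $(\sigma, E)$ if $\sigma \prec \tau$ and $E \subseteq E_1$.
\end{definition}

\subsection{The core lemmas}\label{sec:core}

In the next two lemmas, $\Fcal$ is a finite closed set of constraints of $\partial\Acal$. The first lemma allows us to extend the stem of a valid condition, and the second to decide a $\Sigma^0_1$ statement.

\begin{lemma}\label{lem:closed}
For every $E$, the set $\widehat E \cup \Fcal(E)$ is finite and closed in $\Acal$.
\end{lemma}
\begin{proof}
Finiteness is clear. The initial constraints of weight $0$ lie in $\widehat E$, and the others lie in $\Fcal(E)$ by (D1). Every member of $\widehat E \cup \Fcal(E)$ is the value, at arguments from $E$, of a fixed family or of a member of $\Fcal$. If an operation of $\Acal$ is applied to such values, the result is a value of the corresponding family $K$ of (D2) at arguments from $E$. Since $\Fcal$ is closed, $K \in \Fcal$.
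\end{proof}

\begin{lemma}\label{lem:decide}
Let $(\sigma, E)$ be valid for $\Fcal$, and let $W \in \Mcal$ be a set of strings. One of the following holds.
\begin{enumerate}
\item There is some $\tau \succeq \sigma$ in $W$ such that $(\tau, E)$ is a condition valid for $\Fcal$.
\item There is some $E_1 \supseteq E$ such that $(\sigma, E_1)$ is a condition valid for $\Fcal$ and $\widehat{E_1}$ blocks $W$ above $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (1) fails, so that $\widehat E \cup \Fcal(E)$ blocks $W$ above $\sigma$. List $\Fcal(E)$ as $(s_1, I_1), \dots, (s_b, I_b)$. All these sorts are hidden. Let $\Ccal$ be the class of tuples $(Y_1, \dots, Y_b)$ such that each $(s_i, Y_i)$ accepts $\sigma$ and
\[
\widehat E \cup \{(s_1, Y_1), \dots, (s_b, Y_b)\} \text{ blocks $W$ above $\sigma$.}
\]
This is a $\Pi^0_1(\Mcal)$ class containing $\vec I$. For $w \in \Omega$, put
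\[
E_w = E \cup \{(s_1, w(I_1)), \dots, (s_b, w(I_b))\}.
\]
By faithfulness, for almost all $w$, the pair $(\sigma, E_w)$ is a condition and $\widehat{E_w}$ blocks $W$ above $\sigma$. It remains to show that $(\sigma, E_w)$ is valid for almost all $w$.

A member of $\Fcal(E_w)$ has the form $(s, J^{[y_1, \dots, y_a]})$, where $((s; r_1, \dots, r_a), J) \in \Fcal$ and each $y_i$ is of one of two kinds:
\begin{itemize}
\item $(r_i, y_i) \in E$;
\item $y_i = w(J_i^{[\vec x_i]})$, for some $((r_i; \vec r_i), J_i) \in \Fcal$ and some arguments $\vec x_i$ from $E$.
\end{itemize}
There are finitely many such descriptions, and their list does not depend on $w$. Fix one. If all the $y_i$ are of the first kind, the constraint lies in $\Fcal(E)$, so it accepts $\sigma$. Otherwise, its limit along $\wf$ is a value, at arguments from $E$, of the family $K$ obtained from $J$ and the $J_i$ by (D3). Since $K \in \Fcal$, this limit lies in $\Fcal(E)$, so it accepts $\sigma$. By~\eqref{eq:clopen}, the constraint itself accepts $\sigma$ for almost all $w$.
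\end{proof}

We now show that building a generic sequence of conditions is again a system.

\begin{proposition}\label{prop:jump}
Let $Z \in \Mcal$. There is a system over $\partial\Acal$, with an $M'$-computable tree $\partial T$, which has the following properties.
\begin{enumerate}
\item Every path of $\partial T$ computes $(G \oplus Z)'$ for some path $G$ of $T$. Moreover, infinitely many prefixes of $G$ are accepted by all the initial constraints of $\Acal$ of weight $0$.
\item For every $\Fcal$, we have $\epsilon \in (\partial T)_{\Fcal}$ if and only if $\epsilon \in T_{\widehat\emptyset \cup \Fcal(\emptyset)}$.
\item If $s$ is hidden and $(s,I)$ accepts a computable set of strings, then so does $((s;\,), I)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $W_e$ be the set of strings $\tau$ such that $\Phi_e^{\tau \oplus Z}(e)$ halts within $|\tau|$ steps, with all queries below $|\tau|$. Identify integers with triples $(\sigma, E, b)$, where $b < 2$. Consider a string $\pi = (\sigma_e, E_e, b_e)_{e < l}$, and put $(\sigma_{-1}, E_{-1}) = (\epsilon, \emptyset)$. We let $\pi \in \partial T$ if $(\epsilon, \emptyset)$ is a condition and, for every $e < l$:
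\begin{itemize}
\item $(\sigma_e, E_e)$ is a condition properly extending $(\sigma_{e-1}, E_{e-1})$;
\item if $b_e = 1$, then $\sigma_e \in W_e$;
\item if $b_e = 0$, then $\widehat{E_e}$ blocks $W_e$ above $\sigma_e$.
\end{itemize}
This tree is $M'$-computable. A constraint $\kappa$ of $\partial\Acal$ accepts $\pi$ if every member of $\{\kappa\}(E_{l-1})$ accepts $\sigma_{l-1}$. This condition is clopen, computably in $\pi$. Items (2) and (3) follow directly.

We check the extension requirement. Let $\Fcal$ be finite and closed, and let $\pi \in (\partial T)_\Fcal$ have length $l$. Then $(\sigma_{l-1}, E_{l-1})$ is valid for $\Fcal$. By Lemma~\ref{lem:closed} and the extension requirement for $T$, there is some $\sigma \succ \sigma_{l-1}$ such that $(\sigma, E_{l-1})$ is valid for $\Fcal$. Apply Lemma~\ref{lem:decide} to this condition and to $W_l$. Append $(\tau, E_{l-1}, 1)$ to $\pi$ in the first case, and append $\sigma$, the enlarged set of pairs and the bit $0$ in the second case. The resulting string lies in $(\partial T)_\Fcal$.

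For (1), take a path of $\partial T$ and let $G = \bigcup_e \sigma_e$. This is a path of $T$, and each $\sigma_e$ is accepted by the initial constraints of weight $0$. If $b_e = 1$, then $e \in (G \oplus Z)'$. Suppose $b_e = 0$. Every $\sigma_i$ with $i \geq e$ extends $\sigma_e$ and lies in $T_{\widehat{E_e}}$, so it is not in $W_e$. Hence $e \notin (G \oplus Z)'$.
\end{proof}

\subsection{The complexity of the derived frame}

Fix a tower. The \emph{table over $\Mcal_j$} of an operation $t$ is the set whose column $(x_1, \dots, x_a)$ is $t(M_j^{[x_1]}, \dots, M_j^{[x_a]})$.

\begin{definition}
A frame is \emph{effective from $i$} if its initial constraints belong to $\Mcal_i$ and, for every $j \geq i$, the table over $\Mcal_j$ of each of its operations belongs to $\Mcal_{j+1}$.
\end{definition}

\begin{lemma}\label{lem:effective}
Let $\Acal$ be effective from $i$, and form $\partial\Acal$ using $M_i$ and the ultrafilter $\wf_i$ of Lemma~\ref{lem:w}. Then $\partial\Acal$ is effective from $i+1$.
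\end{lemma}
\begin{proof}
The constraints of (D1) lie in $\Mcal_i$.

Consider (D2) and let $j \geq i$. The columns of the fixed families, and those of inputs from $\Mcal_j$, belong to $\Mcal_j$ and are uniformly $M_j$-computable. So $M_j'$ finds their indices. It follows that $K$ is computable from $M_j'$ and the table of $t$ over $\Mcal_j$, uniformly in indices of the inputs. Both oracles lie in $\Mcal_{j+1}$. This gives the required tables. Taking $j = i$, it also shows that the initial constraints of (D2) lie in $\Mcal_{i+1}$.

Consider (D3), with inputs from $\Mcal_j$ and $j > i$. The statement $y \in K^{[\vec x_1, \dots, \vec x_a]}$ says that, for almost all $w$, the tuple $(w(J_k^{[\vec x_k]}))_{k \in Q}$ belongs to a certain set $A$. This set is computable from $J$, uniformly in $y$ and the arguments. The set $M_j'$ finds indices of $A$ and of the sets $J_k^{[\vec x_k]}$. So the table lies in $\Mcal_{j+1}$ by Lemma~\ref{lem:w}.
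\end{proof}

\section{Lowness and cone avoidance under $\Delta^0_m$ reductions}

We now iterate the derivation to prove Theorem~\ref{main3}. Corollary~\ref{cor:strict} and Theorem~\ref{main1} will follow from its relativized form.

\subsection{Low${}_n$ solutions}

\begin{theorem}\label{thm:pa}
For all $n, q \geq 1$, there is some $\ell$ with the following property. If $\vec f \leq_T Z$ and $P$ is of PA degree over $Z^{(n-1)}$, then ``$(H \oplus Z)^{(n-1)} \leq_T P$'' is attainable for $\vec f$ with $\ell$ colors.
\end{theorem}
\begin{proof}
Choose a tower such that $Z^{(j)} \in \Mcal_j$ for $j \leq n-1$, $M_j' \leq_T Z^{(j+1)}$ for $j < n-1$, and $M_{n-1} \leq_T P$. Take $\pf$ and $\wf_0, \wf_1, \dots$ from Lemmas~\ref{lem:p} and~\ref{lem:w}.

\smallskip
\textbf{The frames.} Let $\Acal_0$ be the frame of Section~\ref{sec:base}. It is effective from $0$. Indeed, for $I \in \Mcal_j$, the set $M_j'$ uniformly finds an index of $\{z > \max u : g_I(u \cup \{z\}) = c\}$, and Lemma~\ref{lem:p} applies. For $j < n-1$, let $\Acal_{j+1} = \partial\Acal_j$, formed using $M_j$ and $\wf_j$. By Lemmas~\ref{lem:weights} and~\ref{lem:effective}, $\Acal_j$ is effective from $j$, its weights are at most $n-j$, and its shape depends only on $n$, $q$ and $j$.

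Let $F_{n-1}$ be the least closed set of $\Acal_{n-1}$. Going downwards, define a set of constraints of $\Acal_j$ by $F_j = \widehat\emptyset \cup F_{j+1}(\emptyset)$. The size of $F_0$ is bounded by a number $\ell$ depending only on $n$ and $q$. Put $R = R(F_0)$.

\smallskip
\textbf{The systems.} Now let $C$ be finite and disjoint from $R$. Start with the free set system for $C$, and apply Proposition~\ref{prop:jump} $n-1$ times. This gives a system over each $\Acal_j$, with tree $T^j \in \Mcal_j$. By Lemma~\ref{lem:base}(1) and Proposition~\ref{prop:jump}(2), we have $\epsilon \in T^j_{F_j}$ for every $j \leq n-1$.

Every constraint of weight $n-j$ in $\Acal_j$ accepts a computable set of strings. For $j = 0$, this is because acceptance depends only on the single value $g_I(\emptyset)$. The inductive step is given by Lemma~\ref{lem:weights} and Proposition~\ref{prop:jump}(3).

A member of $F_{n-1}$ is either initial or the output of an operation. In the first case it belongs to $\Mcal_{n-1}$. In the second case it has weight $1$, so it accepts a computable set of strings. Since $F_{n-1}$ is finite, the set $T^{n-1}_{F_{n-1}}$ belongs to $\Mcal_{n-1}$. It contains $\epsilon$, and each of its strings has a proper extension in it. Searching for successive extensions gives a path $G_{n-1}$ of $T^{n-1}$ with $G_{n-1} \oplus Z \leq_T P$.

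\smallskip
\textbf{The solution.} By Proposition~\ref{prop:jump}(1), there are paths $G_j$ of $T^j$ such that $(G_j \oplus Z)' \leq_T G_{j+1}$ for $j < n-1$. Let $H$ be the set enumerated in increasing order by $G_0$. Then $(H \oplus Z)^{(n-1)} \leq_T P$. Infinitely many prefixes of $G_0$ are accepted by the graphs of all the $f_i$: this follows from Proposition~\ref{prop:jump}(1) if $n \geq 2$, and from the search itself if $n = 1$. So $H$ is $(\vec f, C)$-free.
\end{proof}

\begin{corollary}\label{cor:low}
If $\vec f \leq_T Z^{(m)}$, then ``$(H \oplus Z)^{(n+m)} \leq_T Z^{(n+m)}$'' is attainable for $\vec f$, with a number of colors depending only on $n+m$ and $q$.
\end{corollary}
\begin{proof}
By the limit lemma, there are $Z$-computable functions $h_i : [\omega]^{n+m} \to \omega$ such that
\[
f_i(u) = \lim_{y_1} \cdots \lim_{y_m} h_i(u \cup \{y_1, \dots, y_m\}).
\]
Every infinite $(\vec h, C)$-free set $H$ is $(\vec f, C)$-free. Indeed, given $u \in [H]^n$, we can choose $y_1 < \dots < y_m$ in $H$, above $\max u$ and $f_i(u)$, so that $h_i(u \cup \{y_1, \dots, y_m\}) = f_i(u)$. By the low basis theorem, there is a set $P$ of PA degree over $Z^{(n+m-1)}$ with $P' \leq_T Z^{(n+m)}$. Apply Theorem~\ref{thm:pa} to $\vec h$ and $P$.
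\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Combine Corollary~\ref{cor:low} with Lemma~\ref{lem:reduction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strict}]
This is the deduction described in~\cite[Section 1.2]{MP}. By Corollary~\ref{cor:low} with $m = 0$ and Lemma~\ref{lem:reduction}, there are low${}_n$ sets $Z_0 \leq_T Z_1 \leq_T \cdots$ such that every instance of $\fs^n$, $\ts^n$ or $\rrt^n_k$ computable from one of them has a solution computable from a later one. The Turing ideal that they generate is a model of these statements, and it contains only $\Delta^0_{n+1}$ sets. By~\cite{CGHJ,CM}, each of $\fs^{n+1}$, $\ts^{n+1}$ and $\rrt^{n+1}_2$ has a computable instance with no $\Sigma^0_{n+1}$ solution.
\end{proof}

\subsection{Cone avoidance}

We pass to arbitrary instances by making them definable over a suitable oracle, in the spirit of~\cite[Theorem 1.5]{CP}. We use the relativized join theorem of Posner and Robinson~\cite{PR}: if $B \not\leq_T Y$ and $X \geq_T B \oplus Y'$, then there is some $V \geq_T Y$ such that $V' \equiv_T V \oplus B \equiv_T X$.

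\begin{theorem}\label{thm:cone}
Suppose $B \not\leq_T Z^{(m)}$. For every $\vec f$, the property ``$B \not\leq_T (H \oplus Z)^{(m)}$'' is attainable, with a number of colors depending only on $n+m$ and $q$.
\end{theorem}
\begin{proof}
Apply the join theorem to $Y = Z^{(m)}$ and $X = B \oplus Z^{(m+1)} \oplus \vec f$. By $m$ applications of Friedberg's jump inversion theorem, there is some $U \geq_T Z$ with $U^{(m)} \equiv_T V$. Thus
\[
\vec f \leq_T U^{(m+1)} \equiv_T U^{(m)} \oplus B.
\]
Let $k = n+m+1$. By Corollary~\ref{cor:low}, the property $(H \oplus U)^{(k)} \leq_T U^{(k)}$ is attainable. Suppose that $H$ has this property and that $B \leq_T (H \oplus Z)^{(m)}$. Then $U^{(m+1)} \leq_T (H \oplus U)^{(m)}$. Taking $k-m$ jumps gives $U^{(k+1)} \leq_T U^{(k)}$, a contradiction.
\end{proof}

Theorem~\ref{main1} follows by Lemma~\ref{lem:reduction}. We end this section by showing that the number of colors has to grow with $m$.

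\begin{proposition}\label{prop:lower}
For every $m$, there is a coloring $f : [\omega]^2 \to m+2$ such that $\emptyset^{(m+1)} \leq_T H^{(m)}$ for every infinite $H$ with $|f[H]^2| \leq m+1$.
\end{proposition}
\begin{proof}
Let $\mu_0 = 0$. For $1 \leq j \leq m+1$, choose a $\emptyset^{(j)}$-computable function $\mu_j \geq \mu_{j-1}$ such that the enumeration of $\emptyset^{(j)}$ relative to $\emptyset^{(j-1)}$ has settled below $x$ by stage $\mu_j(x)$. For $x < y$, let $f(x,y)$ be the largest $j \leq m+1$ such that $y \geq \mu_j(x)$.

An infinite set $H$ always uses the color $m+1$. Suppose it omits a color $c \leq m$. Given $x \in H$, the oracle $H \oplus \emptyset^{(c)}$ finds some $y > x$ in $H$ with $y \geq \mu_c(x)$, and then $y \geq \mu_{c+1}(x)$. Hence $\emptyset^{(c+1)} \leq_T H^{(c)}$. Now take $m-c$ jumps.
\end{proof}

\section{Arithmetic and hyperarithmetic cone avoidance}

The number of colors in Theorem~\ref{thm:cone} grows with $m$, so Theorems~\ref{main2} and~\ref{main4} need separate arguments. On the other hand, we no longer have to count jumps exactly. This allows us to stay within the free set system of Section~\ref{sec:base}.

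\subsection{Preliminaries}

A \emph{map of degree $d \geq 1$} sends the constraints of some sort $e$ to constraints of sort $e + d \leq n$. Maps are only applied to constraints of the right sort. Given an ultrafilter $\wf$ faithful to $M$ and a map $\theta$, we define a map $N_\wf\theta$ between the same sorts by
\[
(N_\wf\theta)(I) = \lim_{w \to \wf} \theta(I^w).
\]
If $I \in \Mcal$, then $\{I\}$ is a $\Pi^0_1(\Mcal)$ class, so $I^w = I$ for almost all $w$. Therefore
\begin{equation}\label{eq:N}
N_\wf\theta \text{ agrees with $\theta$ on $\Mcal$, and depends only on the restriction of $\theta$ to $\Mcal$.}
\end{equation}
For a set $\Theta$ of maps and a set $E$ of constraints, let $\Theta(E) = E \cup \{\theta(I) : \theta \in \Theta, I \in E\}$.

\begin{lemma}\label{lem:reflect}
Let $\wf$ be faithful to $M$, and let $\Theta$ be a finite set of maps. Let $F$ be a finite set of constraints closed under $N_\wf\theta$ for each $\theta \in \Theta$. Suppose that $\sigma \in T_F$ and that $F$ blocks a set $W \in \Mcal$ above $\sigma$. Then there is a finite set $E$ of constraints from $\Mcal$ such that $\sigma \in T_{\Theta(E)}$ and $E$ blocks $W$ above $\sigma$.
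\end{lemma}
\begin{proof}
Let $E_w = \{(e, I^w) : (e,I) \in F\}$. By faithfulness, for almost all $w$, we have $\sigma \in T_{E_w}$ and $E_w$ blocks $W$ above $\sigma$. For $\theta \in \Theta$ and $I \in F$, the limit of $\theta(I^w)$ belongs to $F$, so it accepts $\sigma$. By~\eqref{eq:clopen}, $\theta(I^w)$ accepts $\sigma$ for almost all $w$.
\end{proof}

\subsection{Preservation of arithmetic reductions}

Fix a set $Z$ and a tower with $Z \in \Mcal_0$ whose codes are all arithmetical in $Z$. Take $\pf$ and $\wf_0, \wf_1, \dots$ from Lemmas~\ref{lem:p} and~\ref{lem:w}. To keep the number of colors bounded, we first make the operators $N_{\wf_i}$ absorb one another. Define
\[
(N_i\theta)(I) = \lim_{l \to \pf}\ (N_{\wf_l} \cdots N_{\wf_{i+1}} N_{\wf_i}\theta)(I).
\]

\begin{lemma}\label{lem:coherent}
Each $N_i$ equals $N_{\mathfrak v}$ for some ultrafilter $\mathfrak v$ faithful to $M_i$. Moreover, $N_iN_j = N_jN_i = N_i$ whenever $i \leq j$.
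\end{lemma}
\begin{proof}
Given $w_l, \dots, w_i \in \Omega$, define their composite as follows. Starting from $I$, apply the maps $Y \mapsto M_k^{[w_k(Y)]}$ for $k = l, \dots, i+1$ in turn, and then apply $w_i$. Put $S \in \mathfrak v$ if, for $\pf$-almost all $l$, for $\wf_l$-almost all $w_l$, \dots, for $\wf_i$-almost all $w_i$, the composite lies in $S$. Then $N_i = N_{\mathfrak v}$. The ultrafilter $\mathfrak v$ is faithful to $M_i$, because a $\Pi^0_1(\Mcal_i)$ class is $\Pi^0_1(\Mcal_k)$ for every $k \geq i$.

Now~\eqref{eq:N} gives $N_iN_j = N_i$ for $i \leq j$, and in particular $N_jN_j = N_j$. Also, $N_i\theta = N_j\eta$ where $\eta = N_{\wf_{j-1}} \cdots N_{\wf_i}\theta$. Hence $N_jN_i\theta = N_jN_j\eta = N_i\theta$.
\end{proof}

A \emph{term} is built from the maps $D$ by composition and by the operators $N_i$. The subscripts $i$ are its \emph{labels}. A term is \emph{reduced} if it has no subterm of the form $N_iN_j\theta$. A reduced term of degree $d$ has at most $2d-1$ occurrences of labels. By Lemma~\ref{lem:coherent}, every term defines the same map as a reduced term with no new labels. So for a finite set $L$, the set $\Theta_L$ of maps defined by terms with labels in $L$ is finite.

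\begin{lemma}\label{lem:terms}
Let $\theta$ be a term of degree $d$, and let $j \in \omega$.
\begin{enumerate}
\item The table of $\theta$ over $\Mcal_j$ belongs to $\Mcal_{j+d}$.
\item If $k \geq j+d$, deleting all the operators $N_i$ with $i \geq k$ does not change $\theta$ on $\Mcal_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Call a map \emph{tame} if it satisfies (1) for every $j$. The maps $D$ are tame by Lemma~\ref{lem:p}. A composition of tame maps is tame, since indices of the intermediate values can be found with one jump.

Let $\theta$ be tame of degree $d$. If $j \leq i$, then $N_{\wf_i}\theta$ agrees with $\theta$ on $\Mcal_j$. Suppose $j > i$ and $I \in \Mcal_j$. Then $y \in (N_{\wf_i}\theta)(I)$ if and only if $w(I) \in A_y$ for almost all $w$, where $A_y = \{x : y \in \theta(M_i^{[x]})\}$. The sets $A_y$ are uniformly computable from a member of $\Mcal_{i+d} \subseteq \Mcal_{j+d-1}$. Lemma~\ref{lem:w} at level $j+d-1$ thus shows that $N_{\wf_i}\theta$ is tame. Finally, by~\eqref{eq:N}, $N_i\theta$ agrees on $\Mcal_j$ with $N_{\wf_l} \cdots N_{\wf_i}\theta$ for $l = \max(i,j)$. So it is tame too.

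(2) Fix $k$ and argue by induction on $\theta$, for all $j \leq k-d$. The case of a composition follows from (1). Let $\theta = N_i\eta$. If $i \geq j$, then $N_i$ has no effect on $\Mcal_j$, whether or not it is deleted. If $i < j$, then $N_i$ is kept, and the deletions do not change $\eta$ on $\Mcal_i$. In both cases we conclude by~\eqref{eq:N}.
\end{proof}

The labels will be chosen during the construction, so we must anticipate their effect on $\vec f$. We define \emph{expressions} inductively:
\begin{itemize}
\item each initial constraint is an expression;
\item a reduced term with variables as labels, applied to an expression, is an expression;
\item if the variable $a$ is free in the expression $\xi$, then $\lim_{a \to \pf} \xi$ is an expression.
\end{itemize}
The terms in an expression have total degree at most $n$, so they contain fewer than $2n$ occurrences of variables. Each limit binds at least one of these occurrences. Hence, up to renaming variables, there are finitely many expressions, and their number is bounded in terms of $n$ and $q$.

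For finite $L$, let $\Lambda_L$ be the finite set of values of expressions whose free variables are assigned values in $L$. It contains the initial constraints and is closed under $\Theta_L$.

\begin{definition}
An \emph{arithmetic condition} is a triple $(\sigma, L, E)$ such that
\begin{itemize}
\item[(a)] $L$ is a finite set of integers, any two of which differ by at least $n$;
\item[(b)] $E$ is a finite set of constraints from $\bigcup_j \Mcal_j$;
\item[(c)] $\sigma \in T_{F(L,E)}$, where $F(L,E) = \Lambda_L \cup \Theta_L(E)$.
\end{itemize}
It is extended by $(\tau, L_1, E_1)$ if $\sigma \preceq \tau$, $L$ is an initial segment of $L_1$, and $E \subseteq E_1$.
\end{definition}

\begin{lemma}\label{lem:grow}
Let $(\sigma, L, E)$ be an arithmetic condition. Then so are $(\sigma z, L, E)$ and $(\sigma, L \cup \{j\}, E)$, for $\pf$-almost all $z$ and $j$.
\end{lemma}
\begin{proof}
The first assertion is Lemma~\ref{lem:base}(2). For the second, Lemma~\ref{lem:terms}(2) gives $\Theta_{L \cup \{j\}}(E) = \Theta_L(E)$ for all large $j$. The new members of $\Lambda_{L \cup \{j\}}$ are the values $\xi(j)$ of finitely many expressions $\xi(a)$ whose other free variables are assigned in $L$. Each $\lim_{a \to \pf}\xi(a)$ lies in $\Lambda_L$, so it accepts $\sigma$. Now apply~\eqref{eq:clopen}.
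\end{proof}

By this lemma, the stems of a sufficiently generic filter form an infinite $(\vec f, C)$-free set $G$. A condition \emph{forces} a sentence about $G$ if the sentence holds for every sufficiently generic filter containing the condition. As in~\cite{MP}, we look for a forcing question which depends only on the stem.

\begin{lemma}\label{lem:question}
Let $m \in \omega$. Every arithmetic condition has an extension $c$ for which there is a relation $\qvdash$ between strings and $\Sigma^0_m(Z)$ sentences about $G$ with the following properties.
\begin{enumerate}
\item The relation $\qvdash$ is arithmetical in $Z$.
\item Let $d$ be an extension of $c$ with stem $\rho$. If $\rho \qvdash \varphi$, some extension of $d$ forces $\varphi$. If $\rho \nqvdash \varphi$, some extension of $d$ forces $\neg\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $m = 0$, let $\rho \qvdash \varphi$ if $\varphi$ is true of the finite set $\rho$. Item (2) is obtained by appending a large integer to the stem.

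Suppose we have a condition and a relation for $m$. Given a $\Sigma^0_{m+1}(Z)$ sentence $\varphi = \exists x\, \neg\psi(x)$, where $\psi$ is $\Sigma^0_m(Z)$, let
\[
W_\varphi = \{\tau : \exists x\ \tau \nqvdash \psi(x)\}.
\]
All these sets are computable from a single set arithmetical in $Z$. By Lemma~\ref{lem:grow}, we can pass to an extension $c = (\sigma, L, E)$ such that they all lie in $\Mcal_j$, where $j = \max L$. Declare $\rho \nqvdash \varphi$ if there is a finite set $E^*$ of constraints from $\Mcal_j$ such that $\rho \in T_{\Theta_L(E^*)}$ and $E^*$ blocks $W_\varphi$ above $\rho$. This relation is arithmetical in $Z$ by Lemma~\ref{lem:terms}(1). Let $d = (\rho, L_1, E_1)$ extend $c$.

Suppose that such an $E^*$ exists. The elements of $L_1 \setminus L$ are at least $j+n$, so $\Theta_{L_1}(E^*) = \Theta_L(E^*)$ by Lemma~\ref{lem:terms}(2). Hence $(\rho, L_1, E_1 \cup E^*)$ is a condition. No extension of it has its stem in $W_\varphi$. By the induction hypothesis, for every $x$, the conditions forcing $\psi(x)$ are dense below it. So it forces $\neg\varphi$.

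Suppose that there is no such $E^*$. The set $F(L_1, E_1)$ is closed under $N_j\theta$ for each $\theta \in \Theta_L$. By Lemmas~\ref{lem:reflect} and~\ref{lem:coherent}, it does not block $W_\varphi$ above $\rho$. So $d$ has an extension $(\tau, L_1, E_1)$ with $\tau \in W_\varphi$. By the induction hypothesis, a further extension forces $\neg\psi(x)$ for some $x$.
\end{proof}

\begin{theorem}\label{thm:arith}
Suppose $B$ is not arithmetical in $Z$. For every $\vec f$, the property ``$B$ is not arithmetical in $H \oplus Z$'' is attainable, with a number of colors depending only on $n$ and $q$.
\end{theorem}
\begin{proof}
Let $R = R(\Lambda_\emptyset)$, and let $C$ be finite and disjoint from $R$. By Lemma~\ref{lem:base}(1), $(\epsilon, \emptyset, \emptyset)$ is an arithmetic condition. Fix a $\Sigma^0_m(Z)$ formula $\varphi(G, x)$. Below any condition, take $c$ and $\qvdash$ as in Lemma~\ref{lem:question}, and let $\sigma$ be the stem of $c$. The set $\{x : \sigma \qvdash \varphi(G,x)\}$ is arithmetical in $Z$, so it differs from $B$ at some $x$. Hence some extension of $c$ forces that $\varphi(G, \cdot)$ does not define $B$. A sufficiently generic set $G$ is therefore as required.
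\end{proof}

Theorem~\ref{main2} follows by Lemma~\ref{lem:reduction}.

\subsection{Preservation of hyperarithmetic reductions}

We write $\leq_h$ for the hyperarithmetical reduction. We use the following classical facts, for which we refer to Sacks~\cite{Sacks}.
\begin{itemize}
\item (Spector) We have $\omega_1^{X \oplus Z} = \omega_1^Z$ if and only if $\Ocal^Z \not\leq_h X \oplus Z$. The class of such $X$ is $\Sigma^1_1(Z)$.
\item (Gandy) Every non-empty $\Sigma^1_1(Z)$ class has a member $X$ with $\omega_1^{X \oplus Z} = \omega_1^Z$.
\item (Kreisel) If $B \not\leq_h Z$, every non-empty $\Sigma^1_1(Z)$ class has a member $X$ with $B \not\leq_h X \oplus Z$.
\end{itemize}
We also use selective ultrafilters, which exist under the continuum hypothesis (see Mathias~\cite{Mathias}). Such an ultrafilter $\Ucal$ has the following property. Suppose $S$ is a set of increasing strings such that $\{z : \tau z \in S\} \in \Ucal$ for all $\tau \in S$. Then for every $\sigma \in S$, there is some $Y \in \Ucal$ such that $\sigma\rho \in S$ for all finite $\rho \subseteq Y$.

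\begin{theorem}\label{thm:hyp}
Suppose $B \not\leq_h Z$. For every $\vec f$, the property ``$B \not\leq_h H \oplus Z$ and $\omega_1^{H \oplus Z} = \omega_1^Z$'' is attainable with $q\,2^{n-1}$ colors.
\end{theorem}
\begin{proof}
\textbf{The model.} Fix a finite fragment of $\mathsf{ZFC} + \mathsf{CH}$ large enough to prove the facts just stated about selective ultrafilters and the forcing theorem, and to ensure that jump hierarchies exist along all countable well-orders in generic extensions. By reflection in $L[Z]$, this fragment has a countable $\omega$-model containing $Z$. The codes of such models form a $\Sigma^1_1(Z)$ class. Apply Kreisel's theorem to the subclass of codes $X$ with $\omega_1^{X \oplus Z} = \omega_1^Z$, which is non-empty by Gandy's theorem. We obtain such a model $\Nf$ containing neither $B$ nor $\Ocal^Z$.

Let $\Mcal$ be the Scott set of the subsets of $\omega$ in $\Nf$, and let $M$ code it. Since $\Mcal$ is the first level of some tower, Lemma~\ref{lem:w} gives an ultrafilter $\wf$ faithful to $M$. Let $\Ucal$ be a selective ultrafilter in the sense of $\Nf$, and define $D$ using an ultrafilter $\pf \supseteq \Ucal$. On $\Mcal$, the map $D$ is determined by $\Ucal$, so it sends $\Mcal$ into $\Mcal$.

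\smallskip
\textbf{The colors.} Let $\Theta$ consist of all the iterates $D^d$ with $d \geq 1$. Let $F$ be the closure of the initial constraints under the maps $N_\wf(D^d)$. A member of $F$ of sort $n$ is determined by some $f_i$ and a sequence of positive integers with sum $n$. So $R = R(F)$ has at most $q\,2^{n-1}$ elements. Fix a finite set $C$ disjoint from $R$. Then $\epsilon \in T_F$.

Call a set $W \in \Mcal$ of increasing strings \emph{unavoidable above} $\sigma$ if, for every $Y \in \Ucal$, there is a finite $\rho \subseteq Y$ with $\sigma\rho \in W$. We claim that if $\sigma \in T_F$ and $W$ is unavoidable above $\sigma$, then $W$ contains some $\tau \succeq \sigma$ in $T_F$.

Suppose not, and take $E$ as in Lemma~\ref{lem:reflect}. The set $S = T_{\Theta(E)}$ belongs to $\Mcal$ and contains $\sigma$. By Lemma~\ref{lem:base}(2), for each $\tau \in S$, the set $\{z : \tau z \in S\}$ lies in $\pf \cap \Mcal = \Ucal$. Selectivity in $\Nf$ gives some $Y \in \Ucal$ with $\sigma\rho \in S$ for all finite $\rho \subseteq Y$. Since $E$ blocks $W$ above $\sigma$, none of these strings is in $W$. This contradiction proves the claim.

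\smallskip
\textbf{The generic set.} Consider Mathias forcing with respect to $\Ucal$ in $\Nf$. Its conditions are the pairs $(\sigma, Y)$ with $Y \in \Ucal$ lying above $\sigma$. An extension appends elements of $Y$ to the stem and shrinks $Y$. Starting from $(\epsilon, \omega)$, we build a descending sequence of conditions whose stems lie in $T_F$. There are countably many requirements, of two kinds. Let $(\sigma, Y)$ be the current condition.

First, take a dense set of conditions in $\Nf$. The stems of the extensions of $(\sigma, Y)$ in this set form a set which is unavoidable above $\sigma$. By the claim, one of these extensions has its stem in $T_F$.

Second, take a name $\dot X \in \Nf$ for a subset of $\omega$, and a set $A \in \{B, \Ocal^Z\}$. We ensure that $\dot X$ does not evaluate to $A$. Let $W$ be the set of increasing strings $\sigma\rho$ for which there are $\rho_0, \rho_1 \subseteq \rho$ and two extensions of $(\sigma, Y)$, with stems $\sigma\rho_0$ and $\sigma\rho_1$, that decide some statement $x \in \dot X$ in opposite ways.

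If $W$ is unavoidable above $\sigma$, the claim gives such a string $\sigma\rho$ in $T_F$. Both $\sigma\rho_0$ and $\sigma\rho_1$ are then in $T_F$, and we choose the extension which disagrees with $A$ at $x$. Otherwise, let $Y_1 \in \Ucal$ witness that $W$ is not unavoidable. No two extensions of $(\sigma, Y \cap Y_1)$ disagree about $\dot X$, so this condition decides every statement $x \in \dot X$. The resulting set belongs to $\Nf$, hence differs from $A$.

The sequence generates a filter which is generic over $\Nf$. Let $H$ be the union of its stems. Then $H$ is infinite and $(\vec f, C)$-free. The generic extension is an $\omega$-model which contains $H \oplus Z$ but neither $B$ nor $\Ocal^Z$. It contains a jump hierarchy over $H \oplus Z$ along every $(H \oplus Z)$-computable well-order, and this hierarchy is the true one. So it contains every set hyperarithmetical in $H \oplus Z$. Spector's criterion completes the proof.
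\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
The positive part follows from Theorem~\ref{thm:hyp} and Lemma~\ref{lem:reduction}.

For the lower bound, choose a path through each ill-founded computable tree, and let $\mu$ eventually dominate all these paths. By Cholak and Patey~\cite[Section 3]{CP}, there is a coloring $f : [\omega]^n \to 2^{n-1}$ such that every infinite set $H$ omitting a color computes a function $h$ dominating $\mu$. A computable tree is then ill-founded if and only if it has a path bounded by $h + c$ for some constant $c$. By K\"onig's lemma, this condition is arithmetical in $h$. So $\Ocal$ is arithmetical in every infinite $H$ with $|f[H]^n| < 2^{n-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGHJ} P.~Cholak, M.~Giusto, J.~Hirst and C.~Jockusch. Free sets and reverse mathematics. In \emph{Reverse Mathematics 2001}, Lecture Notes in Logic 21, pages 104--119, 2005.

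\bibitem{CJS} P.~Cholak, C.~Jockusch and T.~Slaman. On the strength of Ramsey's theorem for pairs. \emph{J. Symbolic Logic}, 66:1--55, 2001.

\bibitem{CP} P.~Cholak and L.~Patey. Thin set theorems and cone avoidance. \emph{Trans. Amer. Math. Soc.}, 373, 2020. arXiv:1812.00188.

\bibitem{CM} B.~Csima and J.~Mileti. The strength of the rainbow Ramsey theorem. \emph{J. Symbolic Logic}, 74:1310--1324, 2009.

\bibitem{DJ} D.~Dzhafarov and C.~Jockusch. Ramsey's theorem and cone avoidance. \emph{J. Symbolic Logic}, 74:557--578, 2009.

\bibitem{JS} C.~Jockusch and R.~Soare. $\Pi^0_1$ classes and degrees of theories. \emph{Trans. Amer. Math. Soc.}, 173:33--56, 1972.

\bibitem{LPM} Q.~Le Hou\'erou, L.~Levy Patey and A.~Mimouni. The reverse mathematics of the pigeonhole hierarchy. arXiv:2407.01236.

\bibitem{LM} L.~Levy Patey and A.~Mimouni. The weakness of the Erd\H{o}s--Moser theorem under arithmetic reductions. arXiv:2310.17968.

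\bibitem{Mathias} A.~R.~D. Mathias. Happy families. \emph{Ann. Math. Logic}, 12:59--111, 1977.

\bibitem{MPpigeons} B.~Monin and L.~Patey. Pigeons do not jump high. arXiv:1803.09771.

\bibitem{MP} B.~Monin and L.~Patey. The weakness of the pigeonhole principle under hyperarithmetical reductions. arXiv:1905.08425.

\bibitem{PR} D.~Posner and R.~Robinson. Degrees joining to $0'$. \emph{J. Symbolic Logic}, 46:714--722, 1981.

\bibitem{Sacks} G.~Sacks. \emph{Higher Recursion Theory}. Springer, 1990.

\bibitem{SS} D.~Seetapun and T.~Slaman. On the strength of Ramsey's theorem. \emph{Notre Dame J. Formal Logic}, 36:570--582, 1995.

\bibitem{WangCoh} W.~Wang. Cohesive sets and rainbows. \emph{Ann. Pure Appl. Logic}, 165:389--408, 2014.

\bibitem{WangWeak} W.~Wang. Some logically weak Ramseyan theorems. \emph{Adv. Math.}, 261:1--25, 2014.

\end{thebibliography}

\end{document}
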